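\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Definition,sibling=theorem]{definition}
\declaretheorem[name=Remark,style=remark,sibling=theorem]{remark}
\declaretheorem[name=Question,sibling=theorem]{question}

\let\le\leqslant
\let\ge\geqslant

\title{Linear transformations between $(\Delta+1)$-colorings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In graph recoloring, a proper coloring has to be turned into another one by changing one vertex at a time, without ever creating a monochromatic edge. A coloring is non-frozen if at least one such change is available. Bousquet, Feuilloley, Heinrich and Rabie showed that, in a connected $n$-vertex graph of maximum degree $\Delta\ge3$, any two non-frozen $(\Delta+1)$-colorings are joined by $O(\Delta^{c\Delta}n)$ changes, for a constant $c$.

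We give a short proof of this theorem, in which the only outside result is Brooks' theorem. It yields the bound $98n$, and so answers their question of whether the dependence on $\Delta$ can be removed. The same construction also gives their theorem on recoloring in the LOCAL model.
\end{abstract}

\section{Introduction}

\subsection{Recoloring with $\Delta+1$ colors}

The \emph{$k$-configuration graph} of a graph $G$ has the proper $k$-colorings of $G$ as vertices, two of them being adjacent when they differ on a single vertex of $G$. A coloring is \emph{frozen} if it is isolated in this graph. One would like to know which colorings lie in a common component, and how far apart they can be.

Let $G$ have $n$ vertices and maximum degree $\Delta$. For $k\ge\Delta+2$, the configuration graph is connected~\cite{Jerrum} and has diameter less than $2n$~\cite{CCC}. For $k=\Delta+1$, frozen colorings may exist. Feghali, Johnson and Paulusma~\cite{FJP} showed that they are the only obstruction when $G$ is connected and $\Delta\ge3$: the non-frozen colorings form one component, of diameter $O(n^2)$. The main theorem of Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR} bounds this diameter by $O(\Delta^{c\Delta}n)$, for a constant $c$. They also raised the following problem.

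\begin{question}[\cite{BFHR}]
\label{q:absolute}
Is the diameter of the non-frozen component at most an absolute constant times $n$?
\end{question}

We give a short proof of their theorem, and this proof answers Question~\ref{q:absolute} positively.

\begin{restatable}{theorem}{ThmGlobal}
\label{thm:global}
Let $G$ be a connected graph with $n$ vertices and maximum degree $\Delta\ge3$, and let $k\ge\Delta+1$. Any non-frozen $k$-coloring $\sigma$ of $G$ can be transformed into any other non-frozen $k$-coloring $\eta$ by at most $98n$ single vertex recolorings.
\end{restatable}

The bound is tight up to the constant, which we have not optimized: a cyclic permutation of the colors changes every vertex.

\subsection{Parallel schedules and locality}

The second theorem of~\cite{BFHR} concerns colorings in which every vertex is within distance $r$ of a non-frozen vertex. It says that such colorings can be transformed into each other quickly in parallel, by a distributed algorithm. Running our construction from many starting points at once gives the following version of it (definitions are in Section~\ref{sec:prelim}).

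\begin{restatable}{theorem}{ThmLocal}
\label{thm:local}
Let $G$ have maximum degree $\Delta\ge3$, let $k\ge\Delta+1$, and let $\sigma,\eta$ be $r$-locally non-frozen $k$-colorings of $G$. In the LOCAL model, one can compute a parallel schedule from $\sigma$ to $\eta$
\begin{itemize}
\item of length $2k$, in $O(k)$ rounds, if $k\ge\Delta+2$;
\item of length $\Delta^{O(1)}(r+1)$, in $\Delta^{O(1)}+O(\log^2\Delta\cdot\log^2n)$ rounds, if $k=\Delta+1$.
\end{itemize}
\end{restatable}

The schedule in~\cite{BFHR} has length $O(k^{c\Delta}+\Delta^{c'}r)$, and our numbers of rounds are within the bounds stated there.

\subsection{Related work}

\paragraph{Earlier proofs.}
The proof in~\cite{BFHR} first shows how to duplicate a non-frozen vertex, and uses this to unfreeze a well-spread set of vertices. It then recolors the graph outside balls around this set through a degeneracy ordering, and treats the balls by a separate argument. Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang~\cite{CCCHK} extended the quadratic bound of~\cite{FJP} to lists of size $\deg(v)+1$, by induction on the number of blocks. They also sketch a bound of the order of the number of edges, for minimum degree at least~$3$, when some vertex has a larger list.

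Our proof needs no well-spread set, degeneracy ordering or block decomposition. It rests on one local statement, which says that a non-frozen vertex can be used to exchange the colors of two adjacent vertices (Proposition~\ref{prop:swap}), followed by a single breadth-first sweep.

\paragraph{Ideas taken from earlier work.}
Passing through a $\Delta$-coloring, and pushing a non-frozen vertex along a path, are ideas used in~\cite{FJP,BFHR}. Keeping two neighbors of a vertex in the same color goes back to Lov\'asz's proof of Brooks' theorem~\cite{Lovasz}; our witnesses are essentially the good pairs of~\cite{CCCHK}. Lemma~\ref{lem:path} is a special case of the weak form of the Key Lemma of~\cite{CCCHK}, and its proof is the classical one~\cite{Jerrum,DFFV}. That paper also singles out two adjacent frozen vertices as the obstacle to giving a vertex its target color. Moves that change both ends of an edge are familiar from sampling~\cite{DG}. Finally, the choice of the color in the proof of Proposition~\ref{prop:patch} is borrowed from the $2n$ bound of Cambie, Cames van Batenburg and Cranston~\cite{CCC}. All of these ingredients are reproved below in the form we need.

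\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:outline} states two propositions and derives Theorem~\ref{thm:global} from them, and Section~\ref{sec:swaps} proves these propositions. Section~\ref{sec:local}, which is not needed for Theorem~\ref{thm:global}, proves Theorem~\ref{thm:local}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Colorings and steps.}
From now on, $k\ge4$ and all graphs have maximum degree at most $k-1$. A \emph{coloring} is a proper coloring with colors in $\{1,\dots,k\}$. The degree bound ensures that every proper partial coloring extends greedily to a coloring. A \emph{step} changes the color of one vertex and keeps the coloring proper. Steps are reversible. We write $N[v]$ for the set consisting of $v$ and its neighbors.

We use Brooks' theorem~\cite{Brooks} in the following form: for $k\ge4$, a connected graph of maximum degree at most $k-1$ other than $K_k$ has a coloring that avoids color $k$.

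\paragraph{Frozen vertices and witnesses.}
A vertex $v$ is \emph{frozen} if all $k$ colors appear on $N[v]$, that is, if no step recolors it. This happens exactly when $v$ has $k-1$ neighbors and they have distinct colors.

\begin{remark}
\label{rk:unfreeze}
Recoloring a vertex unfreezes each of its frozen neighbors, since the old color disappears from their closed neighborhoods.
\end{remark}

\begin{definition}
If $v$ has degree at most $k-2$, its \emph{witness} is the empty set. If $v$ has degree $k-1$, a \emph{witness} of $v$ is any pair of neighbors of $v$ with the same color. A witness is \emph{outside} a set $X$ if it is disjoint from $X$.
\end{definition}

A vertex is non-frozen if and only if it has a witness, and it stays non-frozen as long as this witness keeps its color. Whether a vertex has a witness outside $X$ depends only on the colors outside $X$.

\paragraph{LOCAL model.}
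This paragraph is only used in Section~\ref{sec:local}. A \emph{parallel schedule} is a sequence of colorings in which consecutive ones differ on an independent set. A coloring is \emph{$r$-locally non-frozen} if each vertex is within distance $r$ of a non-frozen vertex. In the LOCAL model, vertices have distinct $O(\log n)$-bit identifiers, and exchange messages of unbounded size with their neighbors in synchronous rounds. The parameters $n,\Delta,k,r$ are known to all. As in~\cite{BFHR}, the input of a vertex consists of its color and its distance to the nearest non-frozen vertex, in both $\sigma$ and $\eta$. Its output is its color at each time of the schedule.

We use two deterministic algorithms. Linial's algorithm~\cite{Linial} properly colors a graph of maximum degree $\Delta$ with $O(\Delta^2)$ colors in $O(\log^*n)$ rounds. The algorithm of Ghaffari and Kuhn~\cite{GK} finds a $\Delta$-coloring of a $\Delta$-colorable graph of maximum degree $\Delta\ge3$ in $O(\log^2\Delta\cdot\log^2n)$ rounds.

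\section{Outline of the proof}
\label{sec:outline}

\paragraph{Exchanging two colors.}
When two adjacent vertices are both frozen, neither can move, but exchanging their colors gives a proper coloring. The first proposition carries out such an exchange with the help of a non-frozen vertex. All other vertices get their colors back at the end, so the helper can be used again.

\begin{restatable}{proposition}{PropSwap}
\label{prop:swap}
Let $xy$ be an edge, and let $\alpha,\beta$ be colorings such that $\beta$ is obtained from $\alpha$ by exchanging the colors of $x$ and $y$. Suppose that a vertex $u$ at distance $d$ from $\{x,y\}$ has a witness outside $\{x,y\}$. Then $\alpha$ can be transformed into $\beta$ in at most $2d+11$ steps, which only recolor vertices within distance $d+1$ of $\{x,y\}$.
\end{restatable}

\paragraph{Recoloring a set.}
Once exchanges are available, frozen vertices are no longer an obstacle, and one can argue as if there were $\Delta+2$ colors.

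\begin{restatable}{proposition}{PropPatch}
\label{prop:patch}
Let $\alpha,\beta$ be colorings that agree outside a set $D$. Suppose that every vertex of $D$ is within distance $d$ of a vertex that has a witness outside $D$. Then $\alpha$ can be transformed into $\beta$ in at most $(2d+12)|D|$ steps.
\end{restatable}

\paragraph{The sweep.}
To prove the theorem, we install a coloring with $k-1$ colors layer by layer, starting from a non-frozen vertex. This vertex is the helper for the first few layers. After that, the layers already installed supply the helpers.

\ThmGlobal*

\begin{proof}
Every coloring of $K_k$ is frozen, so $G\ne K_k$. By Brooks' theorem, $G$ has a coloring $\gamma$ that avoids color $k$. It suffices to join $\sigma$ to $\gamma$ in $49n$ steps, as the same argument applies to $\eta$. Let $s$ be a non-frozen vertex of $\sigma$, let $W$ be a witness of $s$, and let $L_i$ be the set of vertices at distance $i$ from $s$.

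We first make $\gamma$ agree with $\sigma$ on $W$. If $W$ is empty, there is nothing to do. Otherwise, let $c$ be the color of $W$ in $\sigma$. Starting from $\gamma$, give color $k$ to all the neighbors of $W$ that are colored $c$, and then give color $c$ to $W$. This takes at most $n$ steps. The resulting coloring $\gamma'$ agrees with $\gamma$ outside $L_0\cup L_1\cup L_2$. In particular, every vertex at distance at least $4$ from $s$ is non-frozen in $\gamma'$, since color $k$ is missing from its closed neighborhood.

Let $\sigma_0=\sigma$. For $i\ge1$, define $\sigma_i$ by using $\gamma'$ on $L_0\cup\dots\cup L_i$, using $\sigma$ on the layers $L_j$ with $j\ge i+2$, and extending greedily to $L_{i+1}$. All these colorings agree on $W$, and $\sigma_i=\gamma'$ for large $i$. Moreover, $\sigma_i$ and $\sigma_{i+1}$ agree outside $D_i$, where
\[
D_0=(L_0\cup L_1\cup L_2)\setminus W
\qquad\text{and}\qquad
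D_i=L_{i+1}\cup L_{i+2}\quad\text{for } i\ge1 .
\]
Proposition~\ref{prop:patch} applies to $\sigma_i$, $\sigma_{i+1}$ and $D_i$ with $d=6$:
\begin{itemize}
\item If $i\le4$, every vertex of $D_i$ is within distance $6$ of $s$, and $W$ is outside $D_i$.
\item If $i\ge5$, every vertex of $D_i$ is within distance $3$ of some $u\in L_{i-1}$. The set $N[u]$ is disjoint from $D_i$ and is colored as in $\gamma'$, where $u$ is non-frozen. So $u$ has a witness outside $D_i$.
\end{itemize}
Each vertex lies in at most two of the sets $D_i$. Hence we go from $\sigma$ to $\gamma'$ in at most $24\sum_i|D_i|\le48n$ steps, and from there to $\gamma$ in at most $n$ steps.
\end{proof}

\section{Exchanges and consequences}
\label{sec:swaps}

\subsection{Path lemma}

We only need the following lemma for paths with at most four vertices.

\begin{lemma}
\label{lem:path}
Let $P=v_1\dots v_m$ be a path, not necessarily induced, and let $\alpha,\beta$ be colorings that agree outside $P$. If $v_1$ has a witness outside $P$, then $\alpha$ can be transformed into $\beta$ in at most $2^m-1$ steps, which only recolor vertices of $P$.
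\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. In $G-v_1$, the vertex $v_2$ has degree at most $k-2$, so it has the empty witness. By induction, the restrictions of $\alpha$ and $\beta$ to $G-v_1$ are joined by at most $2^{m-1}-1$ steps on $v_2,\dots,v_m$. Perform these steps in $G$, and whenever a neighbor of $v_1$ is about to take the color of $v_1$, recolor $v_1$ first. This is possible because the witness of $v_1$ is never touched. Finally, give $v_1$ the color $\beta(v_1)$. The number of steps is at most $2(2^{m-1}-1)+1$.
\end{proof}

\subsection{Exchanging the colors of an edge}

\PropSwap*

\begin{proof}
Let $W$ be the witness of $u$, and name the colors so that $\alpha(x)=\beta(y)=1$ and $\alpha(y)=\beta(x)=2$. Call a step on a vertex $v\notin\{x,y\}$ \emph{shared} if $v$ has no neighbor in $\{x,y\}$, or if the new color is neither $1$ nor $2$. A shared step that is valid in $\alpha$ is also valid in $\beta$, and the two resulting colorings again differ by the exchange. As steps are reversible, we may replace $\alpha$ and $\beta$ by these two colorings at a cost of two steps. We argue by induction on $d$.

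\medskip\noindent
\textbf{Case 1: $d\le1$.} The set $\{u,x,y\}$ is spanned by a path starting at $u$, so Lemma~\ref{lem:path} gives at most $7$ steps.

\medskip\noindent
\textbf{Case 2: $d=2$.} By symmetry, we may assume that there is a path $uzx$. The vertex $u$ has a neighbor $t\notin W$, since either $W$ is empty, or $|W|=2$ and $u$ has degree $k-1\ge3$. If $t$ is adjacent to $x$ or $y$, then Lemma~\ref{lem:path} applied to $utxy$ or $utyx$ gives at most $15$ steps. So assume that it is not. Then all steps on $u$ and $t$ are shared.

By the definition of a witness, the neighbors of $u$ other than $t$ use at most $k-3$ colors. Hence they miss a color $c\notin\{1,2\}$. Consider the coloring obtained by uncoloring $t$, giving color $c$ to $u$, and coloring $t$ greedily. By Lemma~\ref{lem:path} applied to $ut$, we reach it in at most three shared steps. There are now two possibilities.
\begin{itemize}
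\item Some neighbor of $z$ other than $u$ has color $c$. Since $c\notin\{1,2\}$, the vertex $z$ has a witness outside $\{x,y\}$, and Case~1 applies to $z$. The total is at most $2\cdot3+7$ steps.
\item No other neighbor of $z$ has color $c$. Recolor $u$, which is possible because $W$ has not been touched. Now $c$ is missing from $N[z]$. If $x$ is frozen, give color $c$ to $z$; this step is shared, and it unfreezes $x$ by Remark~\ref{rk:unfreeze}. So $x$ can move to a color other than $1$ and $2$, after which $y$ takes color $1$ and $x$ takes color $2$. The total is at most $2\cdot5+3$ steps.
\end{itemize}

\noindent
\textbf{Case 3: $d\ge3$.} Let $u'$ be a neighbor of $u$ at distance $d-1$ from $\{x,y\}$. If $u'$ is frozen, unfreeze it by recoloring $u$, which is a shared step. Now $u'$ has a witness, and this witness is outside $\{x,y\}$ because $d-1\ge2$. By induction, the total is at most $2+2(d-1)+11$ steps.
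\end{proof}

\subsection{Consequences of Proposition~\ref{prop:swap}}

\begin{lemma}
\label{lem:evict}
Let $xy$ be an edge, and suppose that a vertex within distance $d$ of $x$ has a witness outside $\{x,y\}$. In at most $2d+11$ steps, all within distance $d+2$ of $x$, we can reach a coloring that differs from the current one on $y$, possibly on $x$, and nowhere else.
\end{lemma}

\begin{proof}
If $y$ is non-frozen, recolor it. If $y$ is frozen and $x$ is not, recolor $x$ and then $y$. If both are frozen, then each is the only neighbor of the other with its color. So exchanging their colors gives a proper coloring, and we apply Proposition~\ref{prop:swap}.
\end{proof}

We call this operation \emph{evicting $y$ through $x$}.

\PropPatch*

\begin{proof}
We use induction on $|D|$, and may assume that $D$ is non-empty. For a color $c$, let $A_c=D\cap\alpha^{-1}(c)$ and $B_c=D\cap\beta^{-1}(c)$. The sets $A_c$ partition $D$, and so do the sets $B_c$. Hence there is a color $c$ with $B_c\ne\emptyset$ and $|A_c|\le|B_c|$.

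As long as some $x\in B_c$ has a neighbor $y$ currently colored $c$, evict $y$ through $x$. Since $\beta(y)\ne\beta(x)=c$, such a vertex $y$ lies in $D\setminus B_c$. Thus the colors outside $D$ are the same after each eviction, and Lemma~\ref{lem:evict} always applies. Each eviction lowers the number of vertices of $D\setminus B_c$ colored $c$, so there are at most $|A_c|\le|B_c|$ of them.

Now give color $c$ to all the vertices of $B_c$. We have used at most $(2d+12)|B_c|$ steps, and the current coloring agrees with $\beta$ outside $D\setminus B_c$. We conclude by induction.
\end{proof}

The proof of Theorem~\ref{thm:global} is now complete.

\section{Recoloring locally non-frozen colorings}
\label{sec:local}

\ThmLocal*

\begin{proof}
Suppose first that $k\ge\Delta+2$, so that no vertex is ever frozen. For each color $c$ in turn, make two parallel steps. First, the vertices colored $c$ whose target is not $c$ move to other colors. Then the vertices with target $c$ take it. Both sets are independent, and a vertex that has its target color never moves again. This gives the first item. From now on, $k=\Delta+1$.

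\paragraph{Running local tasks in parallel.}
Linial's algorithm on the $50$th power of $G$ splits the vertices, in $O(\log^*n)$ rounds, into $\Delta^{O(1)}$ classes whose members are pairwise at distance more than $50$. Suppose that each vertex has a task that reads and modifies only its ball of radius $20$. We can process the classes one after the other, running the tasks of a class simultaneously. This takes $\Delta^{O(1)}$ rounds and has the same effect as a sequential execution. All greedy choices below are made in this way.

Let $\alpha,\beta,D$ be as in Proposition~\ref{prop:patch}, with $d=11$. Give each $x\in D$ the following task: evict through $x$ every neighbor colored $\beta(x)$, and then take the color $\beta(x)$. Such a neighbor does not have its color in $\beta$, so it lies in $D$ and has not had its turn yet. Hence Lemma~\ref{lem:evict} applies, and no task undoes an earlier one. A task consists of $O(\Delta)$ steps, and only involves the ball of radius $14$ around $x$. We thus compute, in $\Delta^{O(1)}$ rounds, a parallel schedule of length $\Delta^{O(1)}$ from $\alpha$ to $\beta$.

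\paragraph{Sweeping from many vertices.}
Every component of $G$ contains a non-frozen vertex, so none is $K_k$. By Brooks' theorem and~\cite{GK}, we can compute a coloring $\gamma$ that avoids color $k$ in $O(\log^2\Delta\cdot\log^2n)$ rounds. Again it suffices to join $\sigma$ to $\gamma$.

Let $U$ be the set of non-frozen vertices of $\sigma$, and let $L_i$ be the set of vertices at distance $i$ from $U$. Each vertex knows its layer from its input. Choose greedily a maximal set $S\subseteq U$ of vertices pairwise at distance at least $6$. Choose a witness for each $s\in S$, and let $W\subseteq L_0\cup L_1$ be the union of these witnesses. Modify $\gamma$ around each $s\in S$ as in the proof of Theorem~\ref{thm:global}. The balls of radius $2$ around the vertices of $S$ are disjoint and pairwise non-adjacent, so this takes two parallel steps. The resulting coloring $\gamma'$ agrees with $\sigma$ on $W$, and with $\gamma$ outside $L_0\cup L_1\cup L_2$.

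Define $\sigma_i$ and $D_i$ from these layers exactly as in the proof of Theorem~\ref{thm:global}. Then $\sigma_{r+1}=\gamma'$. For $i\le4$, every vertex of $D_i$ is within distance $6$ of $U$, hence within distance $11$ of a vertex of $S$, whose witness is outside $D_i$. For $i\ge5$, the argument is unchanged. So for each $i\le r$ we obtain a schedule of length $\Delta^{O(1)}$ from $\sigma_i$ to $\sigma_{i+1}$.

The coloring $\sigma_i$ depends only on $\sigma$, $\gamma'$ and the layers, and the $i$th schedule depends only on $\sigma_i$, $\sigma_{i+1}$ and $D_i$. Since messages are unbounded, all these colorings, and then all these schedules, can be computed simultaneously in $\Delta^{O(1)}$ rounds. Pad the schedules to a common length and concatenate them, and finish with the two parallel steps from $\gamma'$ to $\gamma$.
\end{proof}

\end{document}
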